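\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\meas}{\operatorname{meas}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newtheorem*{prob}{Problem}

\title{On a problem of Pa\'nkowski and joint universality of $L$-functions along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pa\'nkowski asked for which real functions $\gamma_1,\dots,\gamma_n$ the shifts
\[
 \zeta(s+i\gamma_1(\tau)),\ \dots,\ \zeta(s+i\gamma_n(\tau))
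\]
are jointly universal. We show that for convex or concave $\gamma_j$, subject only to a weak lower bound on their growth, it is enough that the functions $\gamma_j\pm\gamma_k$ be equidistributed. Nothing is assumed about any other linear combination, and no joint limiting distribution need exist. For functions in a Hardy field with $|\gamma_j(\tau)|\gg(\log\tau)^2$ we solve the problem completely: joint universality holds if and only if
\[
 |\gamma_j(\tau)\pm\gamma_k(\tau)|\gg\log\tau\qquad(j\ne k).
\]
We also obtain the exact criterion for Dirichlet $L$-functions and a discrete version, and we show that $\zeta(s+i\log\tau)$ is not universal, which decides a case left open by Nakai. The proof rests on an invariance property of limit measures, a theorem of Emsalem on logarithms of algebraic numbers, and Pechersky's rearrangement theorem.
\end{abstract}

\tableofcontents

\section{A problem of Pa\'nkowski}

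\subsection{The original problem}
Write $s=\sigma+it$ and let $D$ be the strip $1/2<\sigma<1$. Let $\chi_1,\dots,\chi_n$ be Dirichlet characters, not necessarily distinct, and let $\gamma_1,\dots,\gamma_n$ be real functions on $[0,\infty)$. Suppose we are given $\eps>0$, compact sets $K_j\subset D$ with connected complements, and continuous zero-free functions $f_j$ on $K_j$ which are analytic in the interior. Put
\begin{equation}\label{E}
 E=\Bigl\{\tau\ge0:\ \max_{1\le j\le n}\ \max_{s\in K_j}\,
 |L(s+i\gamma_j(\tau),\chi_j)-f_j(s)|<\eps\Bigr\}.
\end{equation}
The functions $L(s+i\gamma_j(\tau),\chi_j)$ are called \emph{jointly universal} if
\begin{equation}\label{dens}
 \liminf_{T\to\infty}\frac1T\meas\bigl(E\cap[0,T]\bigr)>0
\end{equation}
for every choice of $\eps$, $K_j$ and $f_j$. The classical theorem, which goes back to Voronin \cite{Voronin}, Gonek and Bagchi \cite{Bagchi} (see \cite{Steuding}), says that this is so when every $\gamma_j(\tau)$ equals $\tau$ and the characters are pairwise inequivalent. Pa\'nkowski \cite{P18} formulated the general question, and it was recently restated by Nakai \cite{Nakai26}.

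\begin{prob}
For which $\gamma_1,\dots,\gamma_n$ does joint universality hold?
\end{prob}

\subsection{Known cases}
The earlier work runs in two directions. The first concerns linear shifts $\zeta(s+id_j\tau)$. Nakamura \cite{Nakamura} treated algebraic $d_j$ that are linearly independent over $\Q$, and Pa\'nkowski \cite{P09,P16} settled the case $n=2$. Very recently Pa\'nkowski \cite{P26} proved joint universality for all non-zero real $d_1,\dots,d_n$ with distinct absolute values; that paper also reports work of Mishou on integer $d_j$.

The second concerns non-linear shifts. Pa\'nkowski \cite{P18} treated $\gamma_j(\tau)=\alpha_j\tau^{a_j}(\log\tau)^{b_j}$ with distinct pairs $(a_j,b_j)$, under some restrictions. Further classes were found by Laurin\v cikas and his coauthors (see the references in \cite{Nakai26}). Shifts of exponential and faster growth were reached in \cite{Aetal,Nakai23}. Nakai \cite{Nakai26} treated the shifts $(\log\tau)^{\alpha_j}$, $1<\alpha_1<\dots<\alpha_n$, in a substrip of $D$, or in all of $D$ on the Riemann hypothesis.

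To our knowledge, the non-linear results all depend on the joint equidistribution of the whole family of numbers $p^{-i\gamma_j(\tau)}$. This fails for a triple as simple as $\tau,\ \tau^2,\ \tau^2+\tau$. The linear result of \cite{P26} allows relations, but it depends on the fact that $\tau\mapsto(p^{-id_j\tau})_{j,p}$ is a one-parameter group.

\subsection{A solution for convex and concave shifts}
Call $\gamma$ \emph{admissible} if $|\gamma(\tau)|\to\infty$ and, for large $\tau$, the derivative $\gamma'$ is continuous and monotone and satisfies
\begin{equation}\label{growth}
 \tau|\gamma'(\tau)|\gg|\gamma(\tau)|^{1/2}.
\end{equation}
Examples are $(\log\tau)^2$, $\tau^a$ with $a>0$, and $\exp\exp\tau$. The class $\mathcal F$ of \cite{Nakai23,Nakai26} consists of admissible functions.

Call a real function $h$ \emph{equidistributed} if $T^{-1}\int_0^Te^{i\lambda h(\tau)}d\tau\to0$ for every real $\lambda\neq0$, and \emph{weakly equidistributed} if
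\[
 \lim_{A\to\infty}\limsup_{T\to\infty}
 \Bigl|\frac1{\log A}\int_{T/A}^Te^{i\lambda h(\tau)}\frac{d\tau}\tau\Bigr|=0
 \qquad(\lambda\ne0).
\]
The first property implies the second, by partial integration. We write $\chi^{-1}$ for $\overline\chi$. Our main result is that a condition on pairs is sufficient.

\begin{thm}\label{T1}
Let $\gamma_1,\dots,\gamma_n$ be admissible. Suppose that for all $j\ne k$ and each $e\in\{1,-1\}$ one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma_j-e\gamma_k$ is weakly equidistributed;
\item[(b)] $\gamma_j-e\gamma_k$ has a finite limit, and $\chi_j$ is not equivalent to $\chi_k^e$.
\end{enumerate}
Then the functions $L(s+i\gamma_j(\tau),\chi_j)$ are jointly universal. If the functions in \textup{(a)} are equidistributed, then $[0,T]$ may be replaced by $[T,2T]$ in \eqref{dens}.
\end{thm}

This contains both the classical theorem and the theorem of \cite{P26}.

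A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is closed under differentiation. The functions built from $\tau$ and real constants by arithmetic operations, $\exp$ and $\log$ form one. For such shifts we find the exact answer.

\begin{thm}\label{T2}
Let $\gamma_1,\dots,\gamma_n$ lie in a Hardy field and satisfy $|\gamma_j(\tau)|\gg(\log\tau)^2$. The functions $L(s+i\gamma_j(\tau),\chi_j)$ are jointly universal if and only if, for all $j\neq k$ and each $e\in\{1,-1\}$, one of the following holds as $\tau\to\infty$:
\begin{enumerate}
\item[(a)] $|\gamma_j(\tau)-e\gamma_k(\tau)|\gg\log\tau$;
\item[(b)] $\gamma_j-e\gamma_k$ is bounded, and $\chi_j$ is not equivalent to $\chi_k^e$.
\end{enumerate}
\end{thm}

\begin{example}
The zeta-function is jointly universal along each of the curves
\begin{gather*}
 (\tau,\ \tau^2,\ \tau^2+\tau),\qquad
 (e^\tau,\ 2e^\tau,\ e^\tau+\log\tau,\ \log^2\tau),\\
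 \bigl(\tau^2,\ \tau^2+\sqrt\tau,\ \tau^2(3+\sin\log\log\tau)\bigr).
\end{gather*}
The last one lies in no Hardy field. Its direction has no limit, and it passes through infinitely many resonances.
\end{example}

\begin{example}
Let $\chi$ be non-principal. The pair $\zeta(s+i\tau)$, $L(s+i\tau+ih(\tau),\chi)$ is jointly universal for $h=0$ and for $h=\log\tau$, but not for $h=\sqrt{\log\tau}$.
\end{example}

Some lower bound on the growth of the individual shifts is necessary (Proposition \ref{P1}). We do not determine the best one, which is a question about a single $L$-function in very short intervals. If we ask only that $E$ be unbounded, then no growth condition is needed (Theorem \ref{T6}).

\subsection{Sketch of proof}
We do not try to identify the joint distribution of the $p^{-i\gamma_j(\tau)}$. We take an arbitrary limit point of these distributions, and we record with it the ratios of the speeds $\gamma_j'$. The ratios divide the indices into random classes of comparable speed. Convexity implies that, once the faster classes are discarded, the limit measure is invariant under a linear flow which moves one class and leaves the slower ones fixed (Section 2).

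The targets can therefore be reached one class at a time, beginning with the slowest (Section 4). Each step is a problem about a linear flow started at an unknown point (Section 3). Shifts with different speeds are separated by the flow, as in \cite{P26}. Shifts with the same speed are separated by the starting point: the hypothesis on pairs makes its coordinates orthogonal over the primes, as if they were distinct Dirichlet characters.

\section{Limit measures}

\subsection{A limit theorem}
Let $\gamma_1,\dots,\gamma_n$ be admissible. After a change on a bounded interval, each $\gamma_j'$ is continuous, monotone and zero-free on $[0,\infty)$. For the sake of the discrete version we add the shift $\gamma_0(\tau)=2\pi\tau/\log2$, to which no $L$-function is attached, and put $N=\{0,1,\dots,n\}$.

Let $\Omega=\prod_p\T$ be the product of unit circles indexed by the primes, and let $\varphi_t=(p^{-it})_p\in\Omega$. Define
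\[
 \omega_k(\tau)=\varphi_{\gamma_k(\tau)},\qquad
 \theta_{lk}(\tau)=\frac{\gamma_k'(\tau)}{|\gamma_l'(\tau)|}\qquad(k,l\in N).
\]
Then $x(\tau)=(\omega(\tau),\theta(\tau))$ lies in the compact metrizable space $\mathcal X=\Omega^N\times[-\infty,\infty]^{N\times N}$. We also write $\omega_k$ and $\theta_{lk}$ for the coordinate functions on $\mathcal X$, and $\theta_l=(\theta_{lk})_{k\in N}$.

Fix an open rectangle $R$, with sides parallel to the axes and symmetric about the real axis, such that $\overline R\subset D$. Let $B$ be the Hilbert space of analytic functions on $R$ that are square integrable with respect to area measure $dA$. Polynomials are dense in $B$, and the norm of $B$ dominates the maximum norm on each compact subset of $R$. For $\xi\in\Omega$ put
\[
 \Lambda_j(\xi)=-\sum_p\log\bigl(1-\chi_j(p)\xi(p)p^{-s}\bigr),
\]
provided that the series, taken in increasing order of $p$, converges in $B$. It does so for Haar almost every $\xi$. Indeed, the linear terms are independent, have mean zero and have square summable norms, and the rest converges absolutely.

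A sequence $(w_m)$ of probability densities on $[0,\infty)$ is an \emph{averaging sequence} if there is a constant $C$ such that
\begin{equation}\label{avg}
 \limsup_{m\to\infty}\Bigl|\int_0^\infty\psi w_m\,d\tau\Bigr|
 \le C\limsup_{T\to\infty}\Bigl|\frac1T\int_0^T\psi\,d\tau\Bigr|
\end{equation}
for all bounded measurable $\psi$. The uniform densities on $[0,T_m]$ and on $[T_m,2T_m]$, where $T_m\to\infty$, are examples. By partial integration, so are the densities $(\tau\log A_m)^{-1}$ on $[T_m/A_m,T_m]$, where $A_m\ge3$ and $T_m/A_m\to\infty$.

\begin{thm}\label{T3}
Let $(w_m)$ be an averaging sequence, and suppose that the law of $x(\tau)$ under $w_m\,d\tau$ converges weakly to $\nu$.
\begin{enumerate}
\item[(i)] Under $\nu$ each $\omega_k$ is Haar distributed. The law of
$\bigl(x(\tau),(L(\cdot+i\gamma_j(\tau),\chi_j))_{j=1}^n\bigr)$ in $\mathcal X\times B^n$ converges weakly to the law of $\bigl(x,(\exp\Lambda_j(\omega_j))_{j=1}^n\bigr)$ under $\nu$.
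\item[(ii)] Let $l\in N$, $S\subset N$ and $V=\{|\theta_{lk}|<\infty\text{ for all }k\in S\}$. For every $t>0$ and every bounded Borel function $\Phi$ on $[-\infty,\infty]^N\times\Omega^S$,
\begin{equation}\label{inv}
 \int_V\Phi\bigl(\theta_l,(\omega_k\varphi_{t\theta_{lk}})_{k\in S}\bigr)\,d\nu
 =\int_V\Phi\bigl(\theta_l,(\omega_k)_{k\in S}\bigr)\,d\nu.
\end{equation}
\end{enumerate}
\end{thm}

Part (i) is a variant of Bagchi's limit theorem \cite{Bagchi}. Part (ii) is what replaces joint equidistribution.

\subsection{A change of time}
A function of $\tau$ tends to zero \emph{in density} if, for each $\eta>0$, the set where its modulus exceeds $\eta$ has density zero.

\begin{lem}\label{L1}
Let $\gamma'$ be continuous, monotone and zero-free on $[0,\infty)$, and let $\tau|\gamma'(\tau)|\to\infty$. Fix $t>0$, and define $\tau^+>\tau$ by $|\gamma(\tau^+)-\gamma(\tau)|=t$. Then
\begin{enumerate}
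\item[(a)] $T^{-1}\int_0^T(\psi(\tau^+)-\psi(\tau))\,d\tau\to0$ for every bounded measurable $\psi$;
\item[(b)] $\gamma'(\tau)/\gamma'(\tau^+)-1\to0$ in density;
\item[(c)] $\gamma$ is equidistributed.
\end{enumerate}
\end{lem}

\begin{proof}
Use $u=|\gamma(\tau)-\gamma(0)|$ as the variable. Then $d\tau=\rho(u)\,du$, where $\rho(u)=1/|\gamma'(\tau)|$ is monotone, and $\tau\mapsto\tau^+$ becomes $u\mapsto u+t$. Let $u=U$ correspond to $\tau=T$. The maximum of $\rho$ on $[0,U]$ is attained at an endpoint, so it is $o(T)$. Hence the intervals $[0,t]$ and $[U-t,U]$ have $\rho\,du$-measure $o(T)$, and by monotonicity
\[
 \int_0^{U-t}|\rho(u+t)-\rho(u)|\,du
 =\Bigl|\int_{U-t}^U\rho\,du-\int_0^t\rho\,du\Bigr|=o(T).
\]
This gives (a) and (b). For (c), apply (a) with $\psi=e^{i\lambda\gamma}$ and $t=\pi/|\lambda|$.
\end{proof}

\subsection{Approximation in the mean}
Extend $\xi\in\Omega$ to a completely multiplicative function, and put
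\[
 L_X(s,\chi,\xi)=\sum_{r=1}^\infty\chi(r)\xi(r)e^{-r/X}r^{-s}.
\]
The next lemma is the only place where the full strength of \eqref{growth} is used.

\begin{lem}\label{L2}
Let $\psi_X(u)=\min\bigl(1,\|L(\cdot+iu,\chi)-L_X(\cdot,\chi,\varphi_u)\|_B\bigr)$. If $\gamma$ is admissible, then
\[
 \lim_{X\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\psi_X(\gamma(\tau))\,d\tau=0.
\]
\end{lem}

\begin{proof}
By conjugation we may assume that $\gamma\to+\infty$. Choose $\sigma_0>1/2$ and $\eta>0$ with $\sigma\ge\sigma_0+\eta$ on $R$. We use the classical estimate
\begin{equation}\label{ms}
 \int_Y^{Y+\sqrt Y}|L(\sigma_0+it,\chi)|^2dt\ll\sqrt Y\qquad(Y\ge1).
\end{equation}
It follows from the mean value theorem for Dirichlet polynomials, because both sums in the approximate functional equation have length $O(\sqrt Y)$; see \cite[Chapters 5 and 9]{IK} for these tools.

In the formula $L_X(s,\chi,\varphi_u)=\frac1{2\pi i}\int_{(1)}L(s+iu+w,\chi)\Gamma(w)X^w\,dw$ we move the contour to $\Re w=\sigma_0-\sigma$. This gives
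\[
 \psi_X(u)\ll X^{-\eta}\int_\R|L(\sigma_0+i(u+v),\chi)|e^{-|v|}dv+Xe^{-|u|},
\]
where the last term accounts for a possible pole. By \eqref{ms} and the polynomial growth of $L$, the mean of $\psi_X$ over $[Y,Y+\sqrt Y]$ is $\ll X^{-\eta}$ for $Y\ge Y_0(X)$, with an implied constant independent of $X$.

Divide $[Y_0,\infty)$ into consecutive blocks of the form $[Y,Y+\sqrt Y]$. Adjacent blocks have lengths within a factor $2$. Put $\rho(\gamma(\tau))=1/\gamma'(\tau)$ and $U=\gamma(T)$. Then
\[
 \int_0^T\psi_X(\gamma(\tau))\,d\tau\ll O_X(1)+X^{-\eta}\sum_J|J|\max_{J\cap[Y_0,U]}\rho,
\]
where $J$ runs over the blocks meeting $[Y_0,U]$. If $\rho$ decreases, every term but the first is at most twice the integral of $\rho$ over the preceding block. If $\rho$ increases, every term but the last two is at most the integral of $\rho$ over the following block, and each of the last two is at most $\sqrt U\rho(U)\ll T$, by \eqref{growth}. Since $\int_{Y_0}^U\rho\le T$, the sum is $O(T)+O_X(1)$ in both cases.
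\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\emph{Part} (i). A non-trivial character of $\Omega$ takes the value $r^{-it}$ at $\varphi_t$, for some positive rational $r\ne1$. Hence each $\omega_k$ is Haar distributed, by Lemma \ref{L1}(c) and \eqref{avg}.

For fixed $X$ the map $\xi\mapsto L_X(\cdot,\chi_j,\xi)\in B$ is continuous. So the required weak convergence holds when $L$ and $\exp\Lambda_j$ are both replaced by $L_X$. By orthogonality, $L_X(\cdot,\chi_j,\xi)$ tends to $\sum_r\chi_j(r)\xi(r)r^{-s}$ in $L^2(\Omega;B)$ as $X\to\infty$. The partial Euler products have the same limit, which is therefore $\exp\Lambda_j(\xi)$ almost surely. Now (i) follows from Lemma \ref{L2}, from \eqref{avg} and from \cite[Theorem 3.2]{Bill}.

\medskip\noindent
\emph{Part} (ii). Define $\tau^+$ as in Lemma \ref{L1}, using $\gamma_l$ and the step $t$. Below, $o(1)$ denotes a function that tends to zero in density. Fix $k\in N$ and $M>0$. We claim that, on the set where $|\theta_{lk}(\tau)|\le M$,
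\begin{equation}\label{straight}
 \gamma_k(\tau^+)-\gamma_k(\tau)=t\theta_{lk}(\tau)+o(1),\qquad
 \theta_{lk}(\tau^+)=\theta_{lk}(\tau)+o(1).
\end{equation}
By Lemma \ref{L1}(b) and monotonicity, $\gamma_l'=(1+o(1))\gamma_l'(\tau)$ throughout $[\tau,\tau^+]$. Thus $\tau^+-\tau=(t+o(1))/|\gamma_l'(\tau)|$. The same argument for $\gamma_k$, with the step $2Mt$, shows that $\gamma_k'=(1+o(1))\gamma_k'(\tau)$ on an interval which starts at $\tau$ and has length
\[
 \frac{2Mt+o(1)}{|\gamma_k'(\tau)|}\ge\frac{2t+o(1)}{|\gamma_l'(\tau)|}.
\]
Outside a set of density zero this interval contains $[\tau,\tau^+]$, and \eqref{straight} follows.

We must also control large values of $\theta_{lk}$. Put $\psi=(1+|\theta_{lk}|)^{-1}$. By \eqref{straight},
\[
 \psi(\tau^+)-\psi(\tau)\ge-1/M+o(1)
\]
for all $\tau$, since $\psi(\tau)<1/M$ where $|\theta_{lk}(\tau)|>M$. As $M$ is arbitrary, the negative part of the left side tends to zero in density. The left side is bounded and has mean value zero by Lemma \ref{L1}(a), so its positive part also tends to zero in density. Since $\theta_{lk}$ has constant sign, the distance from $\theta_{lk}(\tau^+)$ to $\theta_{lk}(\tau)$ in the compact space $[-\infty,\infty]$ is $o(1)$.

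Now let $\Phi(a,\cdot)$ be continuous, and let it vanish unless $|a_k|\le M$ for all $k\in S$. By uniform continuity, and then by \eqref{straight},
\begin{align*}
 \Phi\bigl(\theta_l(\tau^+),(\omega_k(\tau^+))_{k\in S}\bigr)
 &=\Phi\bigl(\theta_l(\tau),(\omega_k(\tau^+))_{k\in S}\bigr)+o(1)\\
 &=\Phi\bigl(\theta_l(\tau),(\omega_k(\tau)\varphi_{t\theta_{lk}(\tau)})_{k\in S}\bigr)+o(1).
\end{align*}
Both integrands in \eqref{inv}, extended by zero outside $V$, are continuous on $\mathcal X$. By Lemma \ref{L1}(a) their difference has mean value zero along $x(\tau)$. So \eqref{avg} gives \eqref{inv} for this $\Phi$. As $M$ varies, these $\Phi$ are all the continuous functions of compact support on the open set where the $a_k$, $k\in S$, are finite. They determine finite Borel measures on that set, and \eqref{inv} follows in general. \qed

\section{Approximation by random Euler products}

\subsection{A support theorem for linear flows}
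Call a sequence $(c(p))_p$ \emph{balanced} if $\sum_{p\le x}c(p)\ll x(\log x)^{-5}$. Call $\omega\in\Omega^N$ \emph{generic} if, with $c_j(p)=\chi_j(p)\omega_j(p)$, the sequences $c_j\overline{c_k}$ and $c_jc_k$ are balanced whenever $1\le j<k\le n$.

Given $P_1,\dots,P_n\in B$ and $\delta>0$, define Borel subsets of $\Omega$ by
\begin{equation}\label{A}
 \mathcal A_0=\{\xi:|\xi(2)-1|<\delta\},\qquad
 \mathcal A_j=\{\xi:\Lambda_j(\xi)\text{ exists and }\|\Lambda_j(\xi)-P_j\|_B<\delta\}.
\end{equation}
For $I\subset N$ and $a\in\R^I$, let $\mu_a$ be the Haar probability measure on the closure of the subgroup $\{(\varphi_{ta_k})_{k\in I}:t\in\R\}$ of $\Omega^I$.

\begin{thm}\label{T4}
Let $\omega$ be generic, let $I\subset N$ be non-empty, and let $a\in\R^I$ have no zero entry. Then
\[
 \mu_a\{h\in\Omega^I:\ \omega_kh_k\in\mathcal A_k\text{ for all }k\in I\}>0.
\]
\end{thm}

The entries of $a$ may be equal or opposite. The way in which we combine Lemmas \ref{L3} and \ref{L4} is that of Pa\'nkowski \cite{P26}, where $\omega=1$ and the $|a_k|$ are distinct.

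\subsection{Pechersky's theorem}
Pechersky's theorem \cite{Pechersky} is usually stated for coefficients on the unit circle \cite[Theorem 5.4]{Steuding}. A version for coefficients in the disc is given in \cite[Section 3.3]{Andersson}, and a version for arbitrary bounded sets in \cite{P26}. We need the following probabilistic form, which is proved in the same way.

\begin{lem}\label{L3}
Let $X_p$ be independent random vectors of mean zero in a separable real Hilbert space, with supports $C_p$. Suppose that $\|X_p\|\le r_p$, that $\sum r_p^2<\infty$, and that
\[
 \sum_p\sup_{c\in C_p}\langle c,x\rangle=\infty\qquad\text{for every }x\ne0.
\]
Then $\sum_pX_p$ lies in any given open ball with positive probability.
\end{lem}

\begin{proof}
Fix a vector $v$ and $\eta>0$. Choose $y$ with $\sum_{p>y}r_p^2<\eta^2$, and choose any $c_p\in C_p$ for $p\le y$. The closed convex hull of $C_p$ contains $0$. Hence the sets $\sum_{y<p\le y'}\overline{\operatorname{conv}}\,C_p$ increase with $y'$, and their union is convex. No non-zero functional is bounded above on the union, so it is dense. Thus there are $y'$ and $d_p\in\operatorname{conv}C_p$ with
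\[
 \Bigl\|v-\sum_{p\le y}c_p-\sum_{y<p\le y'}d_p\Bigr\|<\eta.
\]
For $y<p\le y'$ take independent random vectors $Y_p\in C_p$ with means $d_p$. The expectation of $\|\sum(Y_p-d_p)\|^2$ is less than $\eta^2$. So there are $c_p\in C_p$ with $\|v-\sum_{p\le y'}c_p\|<2\eta$, and therefore $\|v-\sum_{p\le y'}X_p\|<2\eta$ with positive probability. The tail $\sum_{p>y'}X_p$ is independent of this event. Its second moment is less than $\eta^2$, so its norm is less than $\eta$ with positive probability.
\end{proof}

\subsection{Emsalem's theorem}
Let $\mathcal L$ be the $\Q$-vector space of logarithms of non-zero algebraic numbers. The following result is due to Emsalem \cite{Emsalem}; see also \cite[Corollary 11.10]{Wald} and \cite[Theorem 2.1]{P26}.

\begin{lem}\label{L4}
If $W$ is a hyperplane through the origin in $\C^d$ with $W\cap\Q^d=\{0\}$, then $W\cap\mathcal L^d$ has finite dimension over $\Q$.
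\end{lem}

\subsection{A lemma on entire functions of exponential type}
For $x\in B$ put $g_x(u)=\int_Re^{-us}\,\overline{x(s)}\,dA(s)$. The argument below is of a familiar kind. Orthogonality of coefficients over short intervals of primes is used in the same way by Lee, Nakamura and Pa\'nkowski \cite{LNP}.

\begin{lem}\label{L5}
Let $c_1,\dots,c_r$ be bounded sequences such that $|c_j|^2-1$ and $c_j\overline{c_k}$, $j\ne k$, are balanced. If $x_1,\dots,x_r\in B$ are not all zero, then
\[
 \sum_p\Bigl|\sum_{j=1}^rc_j(p)g_{x_j}(\log p)\Bigr|=\infty.
\]
\end{lem}

\begin{proof}
The function $g=(g_{x_j})_j$ is entire, and $|g(w)|\ll e^{b|w|}$ for some $b>0$, where $|\cdot|$ is the Euclidean norm. Choose $\alpha<1$ such that $\overline R$ lies in the half-plane $\sigma<\alpha$. We first show that
\begin{equation}\label{large}
 |g(u)|\ge e^{-\alpha u}\qquad\text{for arbitrarily large }u.
\end{equation}
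Otherwise $\int_0^\infty g_{x_j}(u)e^{uw}du$ is analytic for $\Re w<\alpha$. For $\Re w<1/2$ it equals $\int_R\overline{x_j(s)}(s-w)^{-1}dA(s)$, which is analytic outside $\overline R$ and vanishes at infinity. Since $\{\Re w<\alpha\}\setminus\overline R$ is connected, the two expressions define an entire function, and this is zero by Liouville's theorem. The expansion at infinity shows that every $x_j$ is orthogonal to the polynomials, a contradiction.

Let $u$ satisfy \eqref{large}, and let $M=|g(u_0)|$ be the maximum of $|g|$ on $[u,u+1]$. By Cauchy's estimates on the circle $|w-u|=3$, the Taylor polynomial of $g$ at $u$ of degree $\lceil(b+2)u\rceil$ differs from $g$ by $O(e^{-2u})$ on $[u,u+1]$. By Markov's inequality its derivative is $O(u^2M)$ there. Hence
\[
 g=g(u_0)+O(M/u)
\]
on an interval $J\subset[u,u+1]$ of length $u^{-3}$ containing $u_0$. By the prime number theorem with the classical error term, the number $\pi_J$ of primes with $\log p\in J$ is $\asymp e^uu^{-4}$. The sum of a balanced sequence over these primes is therefore $o(\pi_J)$. Expanding the square, we obtain
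\[
 \sum_{\log p\in J}\Bigl|\sum_jc_j(p)g_{x_j}(\log p)\Bigr|^2=(1+o(1))M^2\pi_J.
\]
Each inner sum is $O(M)$, so the sum of their moduli is $\gg M\pi_J\gg e^{(1-\alpha)u}u^{-4}$. This is unbounded.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Let $b=(b_1,\dots,b_d)$ be a $\Z$-basis of the group generated by the $a_k$, and write $a_k=v_k\cdot b$ with $v_k\in\Z^d\setminus\{0\}$. Let $G$ be the closure of $\{(\varphi_{tb_1},\dots,\varphi_{tb_d}):t\in\R\}$ in $\Omega^d=\prod_p\T^d$. If $z=(z(p))_p$ is Haar distributed on $G$, then $h_k(p)=z(p)^{v_k}$ defines a random element $h$ with law $\mu_a$.

The characters of $\Omega^d$ that are trivial on $G$ correspond to the tuples of positive rationals $(r_1,\dots,r_d)$ with $b_1\log r_1+\dots+b_d\log r_d=0$. By Lemma \ref{L4} the vectors $(\log r_1,\dots,\log r_d)$ span a space of finite dimension over $\Q$. So only finitely many primes occur in these tuples. By duality, if $y\ge2$ is large, then the $z(p)$ with $p>y$ are uniform on $\T^d$, independent of each other, and independent of $(z(p))_{p\le y}$.

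Let $I'=I\setminus\{0\}$. If $0\in I$, then $h_0(2)$ is uniform on $\T$, because $a_0\ne0$. This settles the case $I'=\emptyset$. Otherwise regard $B^{I'}$ as a real Hilbert space and put
\[
 X_p=\bigl(c_j(p)z(p)^{v_j}p^{-s}\bigr)_{j\in I'}\qquad(p>y).
\]
These vectors are independent, have mean zero, and have square summable norms. For $x=(x_j)\ne0$, the real inner product of $X_p$ and $x$ is $F_p(z(p))$, where
\[
 F_p(z)=\Re\sum_{j\in I'}c_j(p)g_{x_j}(\log p)z^{v_j}\qquad(z\in\T^d).
\]
Choose $j_0$ with $x_{j_0}\ne0$ and let $v=v_{j_0}$. Since $F_p$ is real and has mean zero,
\[
 \max F_p\ge\frac12\|F_p\|_{L^1}\ge\frac12|\widehat F_p(v)|
 =\frac14\Bigl|\sum_{v_j=v}c_j(p)g_{x_j}(\log p)
   +\sum_{v_j=-v}\overline{c_j(p)}\,g_{x_j^*}(\log p)\Bigr|.
\]
Here $x^*(s)=\overline{x(\overline s)}$, and we used $\overline{g_x(u)}=g_{x^*}(u)$ for real $u$, which holds by the symmetry of $R$. The two sums involve disjoint sets of indices. As $\omega$ is generic, the sequences $c_j$ in the first sum and $\overline{c_j}$ in the second together satisfy the hypothesis of Lemma \ref{L5}. Hence $\sum_p\max F_p=\infty$, and Lemma \ref{L3} applies.

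Finally write
\[
 \bigl(\Lambda_j(\omega_jh_j)\bigr)_{j\in I'}=Z+\sum_{p>y}X_p+Z',
\]
where $Z$ comes from the primes $p\le y$, and $Z'$ from the higher powers of the primes $p>y$. We may assume $y$ so large that $\|Z'\|<\delta/2$ always. If $0\in I$, the event $\omega_0h_0\in\mathcal A_0$ has positive probability and depends only on $z(2)$. Given any value of $(z(p))_{p\le y}$, Lemma \ref{L3} shows that $\sum_{p>y}X_p$ lies within $\delta/2$ of $(P_j)_{j\in I'}-Z$ with positive probability. The theorem follows by Fubini's theorem. \qed

\section{Solution of the problem}

\subsection{An averaged version}
With $E$ as in \eqref{E}, put $E'=\{\tau\in E:|e^{2\pi i\tau}-1|<\eps\}$.

\begin{thm}\label{T5}
Let $\gamma_1,\dots,\gamma_n$ be admissible, and let $(w_m)$ be an averaging sequence. Suppose that for all $j\ne k$ in $\{1,\dots,n\}$ and each $e\in\{1,-1\}$, either condition \textup{(b)} of Theorem \ref{T1} holds or
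\begin{equation}\label{weyl}
 \lim_{m\to\infty}\int_0^\infty r^{-i(\gamma_j(\tau)-e\gamma_k(\tau))}w_m(\tau)\,d\tau=0
 \qquad(r\in\Q_{>0},\ r\ne1).
\end{equation}
Then $\liminf_{m\to\infty}\int_{E'}w_m\,d\tau>0$.
\end{thm}

\begin{proof}
Choose $R$ to contain every $K_j$. By Mergelyan's theorem there are polynomials $P_j$ with $|e^{P_j}-f_j|<\eps/2$ on $K_j$. Choose $\delta<\eps$ in \eqref{A} so small that $|\exp\Lambda_j(\xi)-f_j|<\eps$ on $K_j$ whenever $\xi\in\mathcal A_j$. Pass to a subsequence along which the lower limit is attained and the law of $x(\tau)$ converges to a measure $\nu$. The coordinate of $\omega_0(\tau)$ at the prime $2$ is $e^{-2\pi i\tau}$, and the conditions defining $E'$ are open. So by Theorem \ref{T3}(i) it suffices to prove that
\begin{equation}\label{goal}
 \nu\{\omega_k\in\mathcal A_k\text{ for all }k\in N\}>0.
\end{equation}

\emph{Step 1. Almost every $\omega$ is generic.} If \eqref{weyl} holds, then $\xi=\omega_j\omega_k^{-e}$ is Haar distributed under $\nu$. The series $\sum_p\chi_j\chi_k^{-e}(p)\xi(p)p^{-2/3}$ then converges almost surely, so $\chi_j\chi_k^{-e}\xi$ is almost surely balanced. In case (b) we have $\xi=\varphi_b$ almost surely, where $b=\lim(\gamma_j-e\gamma_k)$. The character $\chi_j\chi_k^{-e}$ is non-principal, so $\chi_j\chi_k^{-e}\xi$ is balanced by the prime number theorem for progressions and partial summation.

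\emph{Step 2. Averaging over the flow.} Average \eqref{inv} over $0<t<T$ and let $T\to\infty$. By the Kronecker--Weyl theorem and dominated convergence,
\begin{equation}\label{mix}
 \int_V\Phi\bigl(\theta_l,(\omega_k)_{k\in S}\bigr)\,d\nu
 =\int_V\int\Phi\bigl(\theta_l,(\omega_kh_k)_{k\in S}\bigr)\,d\mu_a(h)\,d\nu,
 \qquad a=(\theta_{lk})_{k\in S},
\end{equation}
for continuous $\Phi$. The inner integral is measurable, being a pointwise limit of continuous functions on $V$. By the monotone class theorem, \eqref{mix} holds for all bounded Borel $\Phi$.

\emph{Step 3. Induction on the speed.} At a point of the support of $\nu$, write $k\preceq l$ if $|\theta_{lk}|<\infty$. Such a point is a limit of points $x(\tau)$. Hence $\preceq$ is a total preorder on $N$, and the strict relation $k\prec l$ holds exactly when $\theta_{lk}=0$. For $J\subset N$ consider the event
\[
 \mathcal G_J=\{j\prec k\text{ for all }j\in J,\ k\notin J\}\cap
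 \{\omega_j\in\mathcal A_j\text{ for all }j\in J\}.
\]
We have $\nu(\mathcal G_\emptyset)=1$. Let $J$ be maximal with $\nu(\mathcal G_J)>0$, and suppose that $J\ne N$.

Partition $\mathcal G_J$ according to the set of $\preceq$-minimal elements of $N\setminus J$. Some value $I$ of this set occurs with positive measure. Fix $l\in I$, put $S=J\cup I$, and let
\[
 \mathcal F=\{\theta_{lk}=0\ (k\in J),\quad 0<|\theta_{lk}|<\infty\ (k\in I),\quad
 |\theta_{lk}|=\infty\ (k\notin S)\}.
\]
Then $\nu(\mathcal F\cap\mathcal G_J)>0$. The event $\mathcal F$ depends only on $\theta_l$ and is contained in $V$. Apply \eqref{mix} with $\Phi$ the indicator function of
\[
 \mathcal F\cap\{\omega_k\in\mathcal A_k\text{ for all }k\in S\}.
\]
The left side is at most $\nu(\mathcal G_S)$. On $\mathcal F$ we have $a_k=0$, and hence $h_k=1$, for $k\in J$. So on $\mathcal F\cap\mathcal G_J$ the inner integral equals
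\[
 \mu_{(a_k)_{k\in I}}\{h:\omega_kh_k\in\mathcal A_k\text{ for all }k\in I\}.
\]
This is positive almost everywhere, by Step 1 and Theorem \ref{T4}. Thus $\nu(\mathcal G_S)>0$, contrary to the maximality of $J$. Hence $J=N$, which is \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We prove the stronger statement that $E'$ has positive lower density. Suppose not, and put $d(T)=T^{-1}\meas(E'\cap[0,T])$. List as $\psi_1,\psi_2,\dots$ the functions $r^{-i(\gamma_j-e\gamma_k)}$, where $r\ne1$ is a positive rational and $(j,k,e)$ satisfies (a). For each $m$, weak equidistribution gives $A_m\ge3$ such that
\[
 \Bigl|\frac1{\log A_m}\int_{T/A_m}^T\psi_q(\tau)\frac{d\tau}\tau\Bigr|<\frac1m
 \qquad(q\le m)
\]
for all large $T$. Among these $T$ choose $T_m>mA_m$ with $A_md(T_m)<1/m$. The densities $w_m=(\tau\log A_m)^{-1}$ on $[T_m/A_m,T_m]$ satisfy the hypotheses of Theorem \ref{T5}. But $\int_{E'}w_m\le A_md(T_m)\to0$, a contradiction.

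For the last assertion, apply Theorem \ref{T5} to the uniform densities on $[T_m,2T_m]$, with an arbitrary sequence $T_m\to\infty$. \qed

\subsection{Proof of Theorem \ref{T2}}
Every element of a Hardy field is eventually monotone, and every Hardy field is contained in one that contains $\tau$ and the real constants; see \cite{Rosenlicht}. So $(\tau\gamma_j')^2/|\gamma_j|$ has a limit in $[0,\infty]$. The limit is not $0$, since that would give $|\gamma_j|^{1/2}=o(\log\tau)$. Hence the $\gamma_j$ are admissible. Similarly, for $h=\gamma_j-e\gamma_k$ the limit $\kappa=\lim\tau h'(\tau)$ exists in $[-\infty,\infty]$, and $h(\tau)/\log\tau\to\kappa$. Condition (a) says that $\kappa\ne0$.

\subsubsection{Sufficiency}
If $\kappa=\pm\infty$, then $h$ is equidistributed by Lemma \ref{L1}(c). If $\kappa$ is finite, then
\begin{equation}\label{slow}
 h(yT)-h(T)\to\kappa\log y\qquad(T\to\infty),
\end{equation}
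uniformly for $1/A\le y\le1$. For $\kappa\ne0$ the upper limit in the definition of weak equidistribution is therefore at most $2/(|\lambda\kappa|\log A)$. Finally, if $h$ is bounded then it converges. So Theorem \ref{T1} applies.

\subsubsection{Necessity}
Suppose that (a) and (b) both fail for some $j\ne k$ and $e$. Replacing $(\gamma_k,\chi_k)$ by $(-\gamma_k,\overline{\chi_k})$ amounts to reflecting $K_k$ and $f_k$ in the real axis, so we may assume that $e=1$. There are two cases.

\emph{Case 1. The function $h$ has a finite limit $b$, and $\chi_j$ is equivalent to $\chi_k$.} The two $L$-functions differ by finitely many Euler factors, so
\[
 |L(\tfrac34+i\gamma_j(\tau),\chi_j)|\le C\,|L(\tfrac34+ih(\tau)+i\gamma_k(\tau),\chi_k)|.
\]
Take $K_j=\{3/4\}$, $K_k=3/4+i[b-1,b+1]$, $f_j=2C+2$, $f_k=1$ and $\eps=1$. Then $E$ is bounded.

\emph{Case 2. The function $h$ is unbounded, and $\kappa=0$.} Choose $\xi\in\Omega$ with $\chi_j(p)\xi(p)=\chi_k(p)$ for all but finitely many $p$. By Kronecker's theorem and the continuity of $h$, there are $T_m\to\infty$ with $\varphi_{h(T_m)}\to\xi$. Let $w_m$ be uniform on $[0,T_m]$, and pass to a subsequence with a limit measure $\nu$. By \eqref{slow}, $\omega_j=\xi\omega_k$ holds $\nu$-almost surely. Take $R$ to contain $3/4$. Then $|\exp\Lambda_j(\omega_j)|\le C|\exp\Lambda_k(\omega_k)|$ at $s=3/4$, almost surely, with a constant $C$ depending only on the characters. So the closed set
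\[
 \{F\in B^n:\ |F_j(3/4)-2C-2|\le1,\ |F_k(3/4)-1|\le1\}
\]
has measure zero for the limit law in Theorem \ref{T3}(i). With $K_j=K_k=\{3/4\}$, $f_j=2C+2$, $f_k=1$ and $\eps=1$ we get $\meas(E\cap[0,T_m])=o(T_m)$. \qed

\section{Applications}

\subsection{Polynomial shifts and slow shifts}
The following is a special case of Theorem \ref{T2}.

\begin{cor}
Let $Q_1,\dots,Q_n$ be non-constant real polynomials. The functions $\zeta(s+iQ_j(\tau))$ are jointly universal if and only if none of the polynomials $Q_j\pm Q_k$, $j\ne k$, is constant.
\end{cor}

If no density is required, both logarithmic conditions disappear.

\begin{thm}\label{T6}
Let $\gamma_1,\dots,\gamma_n$ be unbounded elements of a Hardy field. The set $E$ is unbounded for every choice of $\eps$, $K_j$ and $f_j$ if and only if there are no $j\ne k$ and $e\in\{1,-1\}$ such that $\gamma_j-e\gamma_k$ is bounded and $\chi_j$ is equivalent to $\chi_k^e$.
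\end{thm}

\begin{proof}
Necessity is Case 1 above, where no growth condition was used. For sufficiency, let $\beta$ have the smallest order of growth among the unbounded functions in the list $|\gamma_j|$, $|\gamma_j\pm\gamma_k|$. The germs $f\circ\beta^{-1}$, with $f$ in the given field, form a Hardy field, since $(f\circ\beta^{-1})'=(f'/\beta')\circ\beta^{-1}$. After this change of variable every unbounded function in the list is $\gg\tau$, and Theorem \ref{T2} applies.
\end{proof}

Theorem \ref{T2} shows that the shifts $(\log\tau)^{\alpha_j}$, with distinct $\alpha_j\ge2$, are jointly universal in the whole strip $D$ without the Riemann hypothesis. The shift $\log\tau$ was left undecided in \cite{Nakai26}, even under that hypothesis. It has a short negative answer.

\begin{prop}\label{P1}
The function $\zeta(s+i\log\tau)$ is not universal, whether densities are taken on $[0,T]$ or on $[T,2T]$.
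\end{prop}

\begin{proof}
By the classical universality theorem there are $u_m\to\infty$ such that $|\zeta(3/4+iu)-1|<1/2$ for $|u-u_m|\le m$. Put $T_m=e^{u_m}$. The set where $|\zeta(3/4+i\log\tau)-2|<1/2$ does not meet $[e^{-m}T_m,e^mT_m]$.
\end{proof}

\subsection{Discrete universality}
For a single linear shift, the passage between continuous, hybrid and discrete universality is studied in \cite{Andersson2}. The auxiliary shift $\gamma_0$ lets us use the same idea here.

\begin{thm}\label{T7}
Assume the hypotheses of Theorem \ref{T1}, and let every $\gamma_j'$ be bounded. Then the positive integers in $E$ have positive lower density.
\end{thm}

\begin{proof}
Choose polynomials $P_j$ with $|e^{P_j}-f_j|<\eps/2$ on $K_j$, and a closed rectangle $K\subset D$ whose interior contains every $K_j$. Form the set $E'$ with $K$, $e^{P_j}$ and a small $\eps'$ in place of $K_j$, $f_j$ and $\eps$. The proof of Theorem \ref{T1} shows that $E'$ has positive lower density. If $\tau\in E'$ and $q$ is the nearest integer, then $\gamma_j(q)-\gamma_j(\tau)\ll\eps'$. Hence, for $s\in K_j$, we have $s+i\gamma_j(q)=s'+i\gamma_j(\tau)$ with $s'\in K$ and $s'-s\ll\eps'$. It follows that $L(s+i\gamma_j(q),\chi_j)=e^{P_j(s)}+O(\eps')$. So $q\in E$ if $\eps'$ is small enough.
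\end{proof}

In particular, the functions $L(s+id_jq,\chi_j)$, $q=1,2,\dots$, are jointly universal for arbitrary characters and arbitrary non-zero real steps $d_j$ with distinct absolute values. No independence of the numbers $d_j\log p$ and $\pi$ is needed.

\subsection{Other $L$-functions}
Only a few properties of Dirichlet $L$-functions were used under hypothesis (a) of Theorem \ref{T1}. Fix $1/2\le\sigma_*<1$, and let
\[
 L_j(s)=\sum_{r=1}^\infty a_j(r)r^{-s}=\prod_p\prod_{l=1}^{d}\bigl(1-\alpha_{jl}(p)p^{-s}\bigr)^{-1},
 \qquad|\alpha_{jl}(p)|\le1.
\]
Assume that each $L_j$ continues analytically, with polynomial growth, to $\sigma>\sigma_*$, apart from a possible pole at $s=1$. Assume also that $\int_{-T}^T|L_j(\sigma+it)|^2dt\ll_\sigma T$ for $\sigma_*<\sigma<1$, and that $|a_j(p)|^2-\kappa_j$ is balanced for some $\kappa_j>0$. The $L$-functions of holomorphic newforms are examples, with $\sigma_*=1/2$. The $L_j$ need not be distinct or orthogonal.

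\begin{thm}
Let $\gamma_1,\dots,\gamma_n$ be admissible, with $\tau|\gamma_j'(\tau)|\gg|\gamma_j(\tau)|$, and let all the functions $\gamma_j\pm\gamma_k$, $j\ne k$, be weakly equidistributed. Then the functions $L_j(s+i\gamma_j(\tau))$ are jointly universal in the strip $\sigma_*<\sigma<1$.
\end{thm}

\begin{proof}
Take $\overline R$ in this strip, and replace $\chi_j$ by $a_j$ and $\Lambda_j$ by the logarithm of the twisted Euler product. We have $a_j(r)\ll_\eta r^\eta$ for every $\eta>0$, so the random series converge as before. In Lemma \ref{L2} take $\sigma_0>\sigma_*$ and use the blocks $[Y,2Y]$. The assumed mean square replaces \eqref{ms}, and the last two blocks contribute $O(U\rho(U))=O(T)$. In the proof of Theorem \ref{T4}, apply Lemma \ref{L5} to the sequences $c_j/\sqrt{\kappa_j}$ and the vectors $\sqrt{\kappa_j}\,x_j$. Step 1 in the proof of Theorem \ref{T5}, under hypothesis \eqref{weyl}, needs only that the $a_j(p)$ are bounded. The remaining steps do not involve the coefficients.
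\end{proof}

\end{document}
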